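\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate,fullpage}

\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cS{\mathcal S}
\newcommand\cR{\mathcal R}
\newcommand\cH{\mathcal H}
\newcommand\goe{\mathfrak g}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand\thethm{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the Rockland theorem on filtered manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dave and Haller proved that a Heisenberg pseudodifferential operator on a filtered manifold has a left parametrix if it satisfies the Rockland condition.
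We give a direct proof, for systems of arbitrary complex order and varying osculating groups, by induction on the dimension of these groups.
No case of the Rockland theorem is assumed, and we use neither singular integral estimates, nor order reducing operators, nor Sobolev spaces.
We also include a brief proof that BGG sequences are graded Rockland.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

The parametrix of an elliptic operator is built in two steps: one inverts the principal symbol, and one sums an asymptotic series.
On a filtered manifold the second step is unchanged.
The first becomes a problem in harmonic analysis, because symbols are multiplied by convolution on nilpotent groups which vary from point to point.
Dave and Haller \cite{DH} solved this problem in general and applied the solution to Bernstein--Gelfand--Gelfand (BGG) sequences.
Their proof rests on several deep theorems about singular integrals.
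We show that one can work with Schwartz functions instead.

\subsection{Filtered manifolds and their cosymbols}\label{SS:setting}

Our setting is that of \cite[Section~3]{DH}.
Let $M$ be a manifold with subbundles $TM=T^{-r}M\supseteq\cdots\supseteq T^0M=0$ such that brackets of sections of $T^pM$ and $T^qM$ are sections of $T^{p+q}M$.
Then $\mathfrak t_xM=\gr(T_xM)$ is a graded nilpotent Lie algebra.
Its simply connected group is the osculating group $\mathcal T_xM$, and multiplication by $\lambda^j$ in degree $-j$ defines the dilations $\delta_\lambda$, $\lambda>0$.

Let $E$ and $F$ be vector bundles over $M$ and let $s\in\C$.
A \emph{cosymbol of order $s$} is represented by a smooth family $k$ of $\hom(E_x,F_x)$-valued distributional densities on the groups $\mathcal T_xM$, smooth off the unit section, such that $(\delta_\lambda)_*k-\lambda^sk$ is smooth for all $\lambda$.
Two families represent the same cosymbol if their difference is smooth.
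The space of cosymbols is denoted by $\Sigma^s(E,F)$.
Cosymbols are multiplied by fiberwise convolution of properly supported representatives.

Of the operator classes $\Psi^s(E,F)$ of van~Erp and Yuncken \cite{EY} we need only the following formal properties.
They are proved in \cite{EY} for scalar operators of integral order; bundles and complex orders require no new argument, cf.\ \cite[Section~3.1]{DH}.
\begin{enumerate}[(P1)]
\item The cosymbol map $\sigma^s\colon\Psi^s\to\Sigma^s$ is onto, with kernel $\Psi^{s-1}$.
The intersection $\bigcap_j\Psi^{s-j}$ is the space of smoothing operators.
\item Every operator is properly supported up to a smoothing operator.
Under composition of properly supported operators, orders add and cosymbols multiply.
\item Given $A_j\in\Psi^{s-j}$, $j\geq0$, there is $A\in\Psi^s$ with $A-\sum_{j<N}A_j\in\Psi^{s-N}$ for all $N$.
\end{enumerate}

We recall how cosymbols act in representations, see \cite[Section~2]{CGGP}.
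Let $\pi$ be a non-trivial irreducible unitary representation of $\mathcal T_xM$ on $\cH$, with space of smooth vectors $\cH_\infty$.
Let $\cS_0$ be the space of Schwartz functions on $\mathcal T_xM$ all of whose moments vanish.
The vectors $\pi(f)w$ with $f\in\cS_0$ and $w\in\cH$ span a dense subspace $\cH_0$.
A cosymbol $a$ at $x$ has a \emph{log-homogeneous} representative $k$, that is, one which is a homogeneous distribution plus a homogeneous polynomial times the logarithm of a smooth homogeneous norm.
The operator $\bar\pi(a)$ is the closure of $\pi(f)w\mapsto\pi(k*f)w$, and its domain contains $\cH_\infty\otimes E_x$.
One says that $A\in\Psi^s(E,F)$ satisfies the \emph{Rockland condition} if $\bar\pi(\sigma^s_x(A))$ is injective on $\cH_\infty\otimes E_x$ for all $x$ and all such $\pi$.

\subsection{Analytic results}

Our purpose is to give a new proof of \cite[Theorem~A]{DH}.

\begin{thm}[Dave--Haller]\label{thmA}
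Let $M$ be a filtered manifold and $s\in\C$.
If $A\in\Psi^s(E,F)$ satisfies the Rockland condition, then $BA-\id$ is smoothing for some properly supported $B\in\Psi^{-s}(F,E)$.
\end{thm}

The order of the operator plays no role in the argument.
We can therefore treat systems of mixed order, such as the graded Rockland operators of \cite[Section~5]{DH}, at the same time.

\begin{thm}\label{thmB}
Let $E=\bigoplus_jE_j$ and $F=\bigoplus_iF_i$, let $p_j,q_i\in\C$, and let $A$ be a matrix of operators $A_{ij}\in\Psi^{q_i-p_j}(E_j,F_i)$.
Suppose that the matrix $\bigl(\bar\pi(\sigma_x^{q_i-p_j}(A_{ij}))\bigr)$ is injective on $\cH_\infty\otimes E_x$ for all $x$ and all non-trivial irreducible unitary representations $\pi$ of $\mathcal T_xM$.
Then there is a matrix $B$ of properly supported operators $B_{ji}\in\Psi^{p_j-q_i}(F_i,E_j)$ such that $BA-\id$ is smoothing.
\end{thm}

Here is the plan of the proof.
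Let $a$ be the cosymbol, and divide the osculating groups by a central line.
By induction $a$ has a left inverse on the quotient.
Borel's lemma then gives $ba=1-r$, where $r$ becomes a Schwartz function once a non-trivial character of the line is fixed.
By homogeneity only two characters matter.
Fix one of them, and fix a base point.
The products $fa$, with $f$ Schwartz, form a left ideal.
If this ideal were not dense for the operator norm, it would annihilate a vector $v\neq0$ in an irreducible representation $\pi$.
But then $v=\pi(r)v$ would be smooth, contrary to the Rockland condition.
So we can choose $f$ such that $h=r-fa$ has norm less than one.
Now $(b+f)a=1-h$, and a Neumann series of Schwartz functions completes the induction.

\subsection{Rockland sequences}

The geometric half of \cite{DH} supplies sequences to which this analysis applies.
For completeness we also prove the following statement, which combines \cite[Theorems~B, C and D]{DH}.
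The terminology is recalled in Section~\ref{S:BGG}.

\begin{thm}[Dave--Haller]\label{thmC}
Let $\nabla$ be a filtration preserving connection on a filtered vector bundle over a filtered manifold, with curvature in filtration degree one.
Then its de~Rham sequence is graded Rockland, and so is the BGG sequence associated with any codifferential of Kostant type of locally constant rank.
This applies to the torsion free BGG sequences of all regular parabolic geometries.
\end{thm}

\subsection{Relation to earlier work}

For invariant differential operators, the criterion is due to Rockland \cite{Ro} on the Heisenberg group and to Helffer and Nourrigat \cite{HN} on graded groups.
Melin constructed parametrices for differential operators on groups \cite{M83} and on filtered manifolds \cite{M82}.
G{\l}owacki \cite{G91} treated kernels of order zero, and Christ, Geller, G{\l}owacki and Polin \cite[Theorem~6.2]{CGGP} treated scalar kernels of any order on a fixed group.
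The proof in \cite{DH} starts from this last theorem and extends it to matrices by elimination.
Smoothness in the base point is then obtained, following Ponge \cite{Po}, from uniform $L^2$ bounds and product estimates for singular integrals.

There are also proofs by operator algebras.
Androulidakis, Mohsen and Yuncken \cite{AMY} work in a considerably more general calculus.
Recently Mohsen \cite{Mo} derived the Helffer--Nourrigat theorem from an abstract result.
Its inputs are the $L^2$ boundedness of operators of order zero, the type~I property and the irreducible representations of their $C^*$-closure, and a family of order reducing operators.
That result gives inverses in the $C^*$-closure and on Sobolev spaces.
To get Theorem~\ref{thmA} from it, one must still show that the inverses form a smooth family of cosymbols.
The proof below needs none of these inputs and produces the smooth family directly.

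It does borrow two ideas.
Induction over a central quotient, with an asymptotic sum leaving a Schwartz remainder, is used by G{\l}owacki \cite{G12}, who builds on \cite{M83}.
There it serves to prove regularity of an inverse already known to exist on $L^2$, for a fixed group.
The use of a pure state to produce a null vector appears in \cite[Proposition~1.1]{Mo}.
Our contribution is to use the second idea inside the first, in the twisted Schwartz algebra, where null vectors are automatically smooth.
Existence of the inverse, its regularity, and its dependence on the base point then come out of one induction.

Apart from basic distribution theory and representation theory, the inversion of the cosymbol uses one textbook fact \cite[Theorem~2.9.5]{Di}:
\begin{itemize}
\item[(L)] \emph{If $I$ is a proper closed left ideal in a $C^*$-algebra, then some irreducible representation of the algebra has a non-zero vector annihilated by $I$.}
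\end{itemize}

\subsection{Organization of the paper}

Section~\ref{S:symbols} describes cosymbols by their Euclidean Fourier transforms and restricts them to central slices.
Section~\ref{S:Rockland} contains the proof of Theorems~\ref{thmA} and~\ref{thmB}.
Section~\ref{S:BGG}, which can be read independently, proves Theorem~\ref{thmC}.

\section{Symbols on families of graded groups}\label{S:symbols}

In this section we put the problem in a local form which is stable under central quotients.

\subsection{Homogeneous symbols}

Let $V=\bigoplus_{j\geq1}V_j$ be a finite dimensional graded real vector space, with a Euclidean norm for which the $V_j$ are orthogonal.
We call $j$ the weight of $V_j$.
The dilation $\delta_\lambda$ acts by $\lambda^j$ on $V_j$ and on $V_j^*$.
Suppose we are given graded Lie brackets on $V$ which depend smoothly on a point $x$ in an open subset $U$ of a Euclidean space.
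The Baker--Campbell--Hausdorff formula turns $V$ into a group $G_x$ with polynomial multiplication, unit $0$ and inversion $g\mapsto-g$.
Lebesgue measure is a Haar measure, and we use it to trivialize densities.
Locally, the osculating groups of a filtered manifold form such a family.
We often suppress $x$ from the notation.

The space $\cR(V):=\mathcal E'(V)+\cS(V)$ is an algebra under the convolution of $G_x$, and its unit is denoted by $1$.
The Schwartz space $\cS(V)$ is a two-sided ideal, consisting precisely of the smooth elements of $\cR(V)$.
A unitary representation $\pi$ of $G_x$ makes $\cH_\infty$ a module over $\cR(V)$, and $\pi(u)\cH\subseteq\cH_\infty$ for $u\in\cS(V)$.
We write $\hat u(\xi)=\int e^{i\xi(g)}u(g)\,dg$.

A \emph{symbol of order $s$} is a smooth function $a$ on $U\times(V^*\setminus0)$ with $a(x,\delta_\lambda\xi)=\lambda^sa(x,\xi)$.
Restriction identifies the space $S^s$ of these symbols with the space of smooth functions on the product of $U$ and the unit sphere.
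Fix $\chi\in C^\infty(V^*)$ which vanishes near $0$ and equals $1$ outside a compact set.
Define a family of tempered distributions $K_\lambda a$ on $V$ by
$$
\widehat{K_\lambda a}(\xi)=\chi(\delta_\lambda\xi)\,a(x,\xi),
\qquad\text{so that}\qquad
K_\lambda a=\lambda^{-s}(\delta_\lambda)_*K_1a.
$$
The following description of the space $\Sigma^s$ of scalar cosymbols is standard, cf.\ \cite{Ta,EY}.

\begin{lemma}\label{L:Fourier}
We have $K_\lambda a\in\cR(V)$ for every $x$, and $K_1$ induces a bijection $S^s\to\Sigma^s$.
The product of cosymbols corresponds to the product $S^s\times S^t\to S^{s+t}$ given by
\begin{equation}\label{E:product}
(a\#b)(x,\xi)=\lim_{\lambda\to\infty}(K_\lambda a*K_\lambda b)^\wedge(\xi).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\beta$ and $\gamma$, the function $\partial_\xi^\alpha(\xi^\beta\chi\,\partial_x^\gamma a)$ is integrable in $\xi$ once $|\alpha|$ is large, locally uniformly in $x$.
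Hence $K_1a$ is smooth on $U\times(V\setminus0)$ and decreases rapidly at infinity, with all derivatives.
Moreover $K_\lambda a-K_1a$ is smooth, since its Fourier transform has compact support.
Thus $K_1a$ lies in $\cR(V)$ and represents a cosymbol of order $s$.
If this cosymbol is zero, then $\chi a$ is a Schwartz function, and $a=0$ by homogeneity.

Conversely, represent a cosymbol by a family $u$ supported in a fixed compact subset of $V$.
Then $\phi_\lambda:=\lambda^{-s}\hat u\circ\delta_\lambda-\hat u$ belongs to $C^\infty(U,\cS(V^*))$.
For $\xi\neq0$ put
$$
a:=\lim_{j\to\infty}2^{-js}\hat u\circ\delta_{2^j}=\hat u+\sum_{j\geq0}2^{-js}\phi_2\circ\delta_{2^j}.
$$
Since $|\delta_{2^j}\xi|\geq2^j|\xi|$, the series converges in all Schwartz seminorms outside any neighborhood of $\xi=0$, as do its $x$-derivatives.
Also $\lambda^{-s}a\circ\delta_\lambda-a=\lim_j2^{-js}\phi_\lambda\circ\delta_{2^j}=0$.
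So $a\in S^s$, and $K_1a-u$ is smooth.

Let $\#$ be the product transported from cosymbols.
At each $x$, the element $\phi:=K_1a*K_1b-K_1(a\#b)$ of $\cR(V)$ is smooth, hence Schwartz.
The Fourier transform of $K_\lambda a*K_\lambda b-K_\lambda(a\#b)$ is $\lambda^{-s-t}\hat\phi\circ\delta_\lambda$, which tends to zero at every $\xi\neq0$.
This gives \eqref{E:product}.
\end{proof}

From now on we identify symbols with cosymbols.
For $p\in\C^m$ and $q\in\C^{m'}$, let $S(p,q)$ be the space of $m'\times m$ matrices with entries $a_{ij}\in S^{q_i-p_j}$.
A \emph{left inverse} of $a\in S(p,q)$ is an element $b\in S(q,p)$ with $b\#a=1$.
Linear operations on symbols are applied to matrices entry by entry.

\subsection{The Rockland condition}

We will use the hypothesis only in the following form, which does not involve closures.

\begin{definition}
A symbol $a\in S(p,q)$ satisfies \emph{condition} (R) \emph{at $x$} if the following holds for every non-trivial irreducible unitary representation $\pi$ of $G_x$: whenever $v\in\cH_\infty^m$ and $\pi(K_\lambda a)v=0$ for all large $\lambda$, we have $v=0$.
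\end{definition}

\begin{lemma}\label{L:R}
If $\bar\pi(a)$ is injective on $\cH_\infty^m$ for every non-trivial irreducible unitary representation $\pi$ of $G_x$, then $a$ satisfies {\rm(R)} at $x$.
\end{lemma}

\begin{proof}
Let $k$ be a log-homogeneous representative of $a$ at $x$, and let $f\in\cS_0$.
We claim that $f*K_{2^j}a\to f*k$ in $L^1$.
To see this we may assume that $a$ is scalar, of order $s$.

The difference $k-K_1a$ is smooth, and its derivatives of high order are integrable.
So the homogeneous distribution $\hat k-a$ on $V^*\setminus0$ decreases rapidly at infinity, and must vanish.
Hence $\widehat{K_\lambda a}=(\chi\circ\delta_\lambda)\hat k$.
Fourier transforms of elements of $\cS_0$ vanish to infinite order at $0$, so $K_\lambda a\to k$ weakly on $\cS_0$.
As $\cS_0$ is invariant under translations and inversion, $f*K_\lambda a\to f*k$ pointwise.

Next, $K_{2\lambda}a-K_\lambda a=\lambda^{-s}(\delta_\lambda)_*\phi$ with $\phi=K_2a-K_1a\in\cS(V)$.
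If $\Phi(g)\in L^1$ denotes the left translate of $\phi$ by $g$, then
$$
\|f*(\delta_\lambda)_*\phi\|_{L^1}=\Bigl\|\int f(g)\,\Phi(\delta_{1/\lambda}g)\,dg\Bigr\|_{L^1}.
$$
The map $\Phi\colon V\to L^1$ is smooth, with polynomially bounded derivatives.
Its Taylor polynomials at $0$ contribute nothing to the integral, because $f\in\cS_0$.
Since $|\delta_{1/\lambda}g|\leq|g|/\lambda$ for $\lambda\geq1$, the norm is $O(\lambda^{-N})$ for every $N$.
Thus $f*K_{2^j}a$ is a Cauchy sequence in $L^1$, which proves the claim.

By associativity, $\pi(f)\bar\pi(a)v=\pi(f*k)v$ for $v\in\cH_0^m$.
This identity extends to the domain of the closure, as $\pi(f)$ and $\pi(f*k)$ are bounded.
For $v\in\cH_\infty^m$ we obtain
$$
\pi(f)\bar\pi(a)v=\lim_{j\to\infty}\pi(f)\pi(K_{2^j}a)v.
$$
If $\pi(K_\lambda a)v=0$ for large $\lambda$, then $\bar\pi(a)v$ is annihilated by $\pi(\cS_0)$.
Its components are then orthogonal to $\cH_0$, so $\bar\pi(a)v=0$ and $v=0$.
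\end{proof}

\subsection{Central slices}\label{SS:slices}

Suppose $V\neq0$ and let $d$ be the largest weight.
Write $V=W\oplus\R$, where $W$ is a graded subspace and $\R$ is a line in $V_d$.
This line is central for every $x$, so the group law has the form
$$
(y,z)(y',z')=\bigl(yy',\,z+z'+\beta_x(y,y')\bigr).
$$
Here $yy'$ is the product in the quotient $G_x':=G_x/\R$.
The quotients form a family of the same kind on $W$, for which we use the cutoff $\chi|_{W^*}$.
We write $\xi=(\eta,\tau)\in W^*\oplus\R$.

For $\eps\in\{0,1,-1\}$ put $u^{(\eps)}(y):=\int e^{i\eps z}u(y,z)\,dz$.
The Fourier transform of $u^{(\eps)}$ is $\hat u(\cdot,\eps)$.
The map $u\mapsto u^{(\eps)}$ takes $\cR(V)$ onto $\cR(W)$ and $\cS(V)$ onto $\cS(W)$.
It takes convolution to the \emph{twisted convolution} $*_\eps$, given by
\begin{equation}\label{E:twisted}
\langle f_1*_\eps f_2,\psi\rangle=\iint f_1(y)f_2(y')\,e^{i\eps\beta_x(y,y')}\psi(yy')\,dy\,dy'.
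\end{equation}
In particular, $*_0$ is the convolution of $G'_x$.

For a symbol $a$, let $a'$ be its restriction to $\tau=0$.
This is a symbol for the quotient family, and $(K_\lambda a)^{(0)}=K_\lambda a'$.
For $\eps=\pm1$, let the \emph{slice} $a^{(\eps)}$ be the distribution on $W$ with Fourier transform $a(x,\cdot,\eps)$.
For large $\lambda$ we have $\chi\circ\delta_\lambda=1$ on the hyperplane $\tau=\eps$, and so
\begin{equation}\label{E:stable}
a^{(\eps)}=(K_\lambda a)^{(\eps)}\in\cR(W).
\end{equation}
Restricting \eqref{E:product} to the three hyperplanes, we find
\begin{equation}\label{E:mult}
(a\#b)'=a'\#b',\qquad(a\#b)^{(\eps)}=a^{(\eps)}*_\eps b^{(\eps)}\quad(\eps=\pm1).
\end{equation}
By homogeneity and continuity, a symbol of given order is determined by its two slices.
Since $(\tau a)^{(\eps)}=\eps a^{(\eps)}$, it follows that
\begin{equation}\label{E:central}
(\tau a)\#b=\tau\,(a\#b)=a\#(\tau b).
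\end{equation}
A symbol is called \emph{flat} if it vanishes to infinite order along $\tau=0$, or equivalently if it is divisible, as a symbol, by every power of $\tau$.
By \eqref{E:central}, the flat symbols form a two-sided ideal.
If $W=0$, every symbol is flat and $\cS(W)=\C$.

\begin{lemma}\label{L:flat}
\begin{enumerate}[(a)]
\item For every $s\in\C$, the map $a\mapsto(a^{(1)},a^{(-1)})$ is a bijection from the flat symbols of order $s$ onto $C^\infty(U,\cS(W))^2$.
\item If $a\in S(p,q)$ and $a'$ has a left inverse, then $1-b\#a$ is flat for some $b\in S(q,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $a=\tau^Nc$ with $c\in S^{s-Nd}$ and $Nd>\Re s$.
By the homogeneity of $c$, all derivatives of $a(x,\eta,\pm1)$ are $O((1+|\eta|)^{\Re s/d-N})$, locally uniformly in $x$.
So flat symbols have slices in $C^\infty(U,\cS(W))$.
Conversely, given $f_\pm$ in this space, put
$$
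a(x,\eta,\tau):=|\tau|^{s/d}\hat f_\pm\bigl(x,\delta_{|\tau|^{-1/d}}\eta\bigr)\qquad\text{for }\pm\tau>0.
$$
As $\tau\to0$, every derivative of $a$ is $O(|\tau|^N)$ for all $N$, locally uniformly in $x$ and $\eta\neq0$.
Hence $a$ extends to a flat symbol with slices $f_\pm$.

(b) Extend a left inverse of $a'$ from the equator $\tau=0$ to the unit sphere, and then to a symbol $c\in S(q,p)$.
By \eqref{E:mult}, the symbol $e:=1-c\#a$ vanishes along $\tau=0$, so it is divisible by $\tau$.
By \eqref{E:central}, its power $e^{\#j}$ is divisible by $\tau^j$.
Borel's lemma along the equator provides $t\in S(p,p)$ such that $t_N:=t-\sum_{0\leq j<N}e^{\#j}$ is divisible by $\tau^N$ for all $N$.
For $b:=t\#c$ we get
$$
1-b\#a=1-t\#(1-e)=e^{\#N}-t_N\#(1-e),
$$
which is divisible by $\tau^N$ for all $N$.
\end{proof}

\section{The Rockland theorem}\label{S:Rockland}

It remains to remove the flat error left by Lemma~\ref{L:flat}(b).
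We first make it small at one point, and then sum a Neumann series nearby.
In the next two subsections $\eps=\pm1$ is fixed.
For $f\in M_m(\cS(W))$, let $\|f\|_x$ be the norm of the operator $w\mapsto f*_\eps w$ on $L^2(W)^m$, formed with the group law at $x$.
We define $L^p$ norms of matrix functions using the Hilbert--Schmidt norm.
Young's inequality gives $\|f\|_x\leq\|f\|_{L^1}$.

\subsection{A dense left ideal}

\begin{lemma}\label{L:dense}
Suppose that $a\in S(p,q)$ satisfies {\rm(R)} at $x$, and that $r=1-b\#a$ is flat for some $b\in S(q,p)$.
Then, at $x$, the left ideal
$$
I:=\bigl\{f*_\eps a^{(\eps)}:f\in M_{m\times m'}(\cS(W))\bigr\}
$$
is dense in $M_m(\cS(W))$ for the norm $\|\cdot\|_x$.
\end{lemma}

\begin{proof}
Put $\rho(u)w:=u^{(\eps)}*_\eps w$.
On $L^2(W)$, a point mass $u$ acts by a translation and multiplication by a function of modulus one.
Thus $\rho$ is the integrated form of a unitary representation of $G_x$.
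Consequently the completion $\mathcal C$ of $(\cS(W),*_\eps)$ in the norm $\|\cdot\|_x$ is the $C^*$-algebra $\rho(C^*(G_x))$.

Suppose $I$ is not dense, so that its closure is a proper closed left ideal in $M_m(\mathcal C)$.
Every irreducible representation of $M_m(\mathcal C)$ is obtained by applying one of $\mathcal C$ to the entries.
Hence (L) gives an irreducible representation $\kappa$ of $\mathcal C$ on a Hilbert space $\cH$, and $0\neq v\in\cH^m$, such that
\begin{equation}\label{E:null}
\kappa(f*_\eps a^{(\eps)})v=0\qquad\text{for all }f\in M_{m\times m'}(\cS(W)).
\end{equation}
The composition $\kappa\circ\rho$ corresponds to an irreducible unitary representation $\pi$ of $G_x$, with $\pi(u)=\kappa(u^{(\eps)})$ for $u\in\cS(V)$.
Translating $u$ along the central line shows that $\pi(0,z)=e^{i\eps z}$.
So $\pi$ is non-trivial.

In \eqref{E:null} take $f=f_0*_\eps b^{(\eps)}$, with $f_0\in\cS(W)$ arbitrary.
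By \eqref{E:mult} and Lemma~\ref{L:flat}(a) we get $\kappa(f_0)\bigl(v-\kappa(r^{(\eps)})v\bigr)=0$, and therefore
$$
v=\kappa(r^{(\eps)})v.
$$
The right hand side equals $\pi(u)v$ for any $u\in M_m(\cS(V))$ with $u^{(\eps)}=r^{(\eps)}$.
Hence $v$ is smooth.
Now let $\lambda$ be so large that \eqref{E:stable} holds.
For every $u\in M_{m\times m'}(\cS(V))$,
$$
\pi(u)\pi(K_\lambda a)v=\pi(u*K_\lambda a)v=\kappa(u^{(\eps)}*_\eps a^{(\eps)})v=0.
$$
It follows that $\pi(K_\lambda a)v=0$, which contradicts (R).
\end{proof}

\subsection{Neumann series with parameters}

For a fixed group, the next lemma is a form of the well known spectral invariance of the Schwartz algebra, cf.\ \cite{Hu,LMN}.
We prove it by counting terms, which also takes care of derivatives of the group law.

\begin{lemma}\label{L:Neumann}
Let $h\in C^\infty(U,M_m(\cS(W)))$ and suppose $\|h(x_0)\|_{x_0}<1$.
Then there are a neighborhood $U_0$ of $x_0$ and $e\in C^\infty(U_0,M_m(\cS(W)))$ such that $(1+e)*_\eps(1-h)=1$ on $U_0$.
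\end{lemma}

\begin{proof}
Write $h^n$ for the $n$-th power with respect to $*_\eps$.
Let $Y\subseteq U$ be compact, and suppose $\|h(x)\|_x\leq\theta$ on $Y$, where $0<\theta<1$.
We claim that for all multi-indices $\alpha,\gamma$ there are $C$ and $N$, independent of $n$, such that
\begin{equation}\label{E:powers}
\sup_{Y\times W}\bigl|y^\alpha\partial_{x,y}^\gamma h^n\bigr|\leq Cn^N\theta^n.
\end{equation}

The coordinates of a product $g_1\cdots g_n$ in $G_x$ are polynomials in those of $g_1,\dotsc,g_n$.
They have degree at most $d$, because the dilations are automorphisms.
So there are $O(n^d)$ monomials, each involving at most $d$ of the factors.
The coefficient of a monomial does not change if the other factors are set equal to the unit.
Hence all coefficients belong to a finite subset of $C^\infty(U)$ which does not depend on $n$.
The same holds in $G_x'$.

By \eqref{E:twisted}, we have
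\begin{equation}\label{E:nfold}
(f_1*_\eps\cdots*_\eps f_n)(y)=\int f_1(y_1)\cdots f_n(y_n)\,e^{-i\eps\zeta}\,dy_1\cdots dy_{n-1},
\end{equation}
where $(y_n,\zeta):=(-y_{n-1},0)\cdots(-y_1,0)(y,0)$.
Take all $f_j=h$ and apply $y^\alpha\partial^\gamma_{x,y}$ under the integral.
The Leibniz and chain rules give $O(n^{|\gamma|})$ terms.
In each of them at most $|\gamma|$ derivatives fall on the factors $h$, and the integrand is multiplied by a power of $-i\eps$, by $y^\alpha$, and by at most $|\gamma|$ derivatives of coordinates of $(y_n,\zeta)$.
Substitute $y=y_1\cdots y_n$ in this multiplier and expand.
By the preceding paragraph we obtain polynomially many monomials in $y_1,\dotsc,y_n$, whose degrees and coefficients are bounded independently of $n$ and of $x\in Y$.
Distribute each monomial over the $n$ factors and use \eqref{E:nfold} again.
For a suitable $N$, this expresses $y^\alpha\partial^\gamma_{x,y}h^n$ as a sum of $O(n^N)$ terms
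$$
c(x)\,f_1*_\eps\cdots*_\eps f_n.
$$
Here the $c$ are uniformly bounded on $Y$, each $f_j$ belongs to the finite set of functions $y^\mu\partial_{x,y}^\nu h$ with $|\mu|,|\nu|\leq N$, and all but at most $N$ of the $f_j$ equal $h$.
For $n\geq2$, the Cauchy--Schwarz inequality gives
$$
\|f_1*_\eps\cdots*_\eps f_n\|_{L^\infty}\leq\|f_1\|_{L^2}\,\|f_2\|_x\cdots\|f_{n-1}\|_x\,\|f_n\|_{L^2}.
$$
All factors on the right are uniformly bounded on $Y$, and all but at most $N+2$ of them are bounded by $\theta$.
This proves \eqref{E:powers}.

Taking $Y=\{x_0\}$, we find $l$ with $\|h^l(x_0)\|_{L^1}<1/2$.
By continuity, $\|h^l(x)\|_x\leq\|h^l(x)\|_{L^1}<1/2$ on a neighborhood $U_0$ of $x_0$.
Applying \eqref{E:powers} to $h^l$ and to the compact subsets of $U_0$, we see that $w:=\sum_{n\geq1}h^{ln}$ converges in $C^\infty(U_0,M_m(\cS(W)))$.
Then $1+e:=(1+w)*_\eps(1+h+\cdots+h^{l-1})$ is as required.
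\end{proof}

\subsection{Left inverses and parametrices}

\begin{theorem}\label{T:inverse}
If $a\in S(p,q)$ satisfies {\rm(R)} at $x_0$, then $a$ has a left inverse over a neighborhood of $x_0$.
\end{theorem}

\begin{proof}
We use induction on $\dim V$.
If $V=0$, then symbols are functions on the empty set and there is nothing to prove.
Otherwise write $V=W\oplus\R$ as in Section~\ref{SS:slices}.
A non-trivial irreducible unitary representation $\pi'$ of $G'_{x_0}$ lifts to such a representation $\pi$ of $G_{x_0}$, with the same smooth vectors, and $\pi(K_\lambda a)=\pi'(K_\lambda a')$.
So $a'$ satisfies (R) at $x_0$, and by induction it has a left inverse after shrinking $U$.
By Lemma~\ref{L:flat}(b), there is $b\in S(q,p)$ such that $r:=1-b\#a$ is flat.

By Lemma~\ref{L:dense} there are Schwartz matrices $f_\eps$ such that, at $x_0$,
$$
\bigl\|r^{(\eps)}-f_\eps*_\eps a^{(\eps)}\bigr\|_{x_0}<1,\qquad\eps=\pm1.
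$$
Regard them as constant in $x$.
By Lemma~\ref{L:flat}(a) they are the slices of a flat symbol $f\in S(q,p)$.
Then $h:=r-f\#a$ is flat, and
$$
(b+f)\#a=1-h.
$$
Lemma~\ref{L:Neumann} applies to both slices of $h$.
After shrinking $U$ again, the two families it provides are the slices of a flat symbol $e\in S(p,p)$.
By \eqref{E:mult}, the symbols $(1+e)\#(1-h)$ and $1$ have the same slices, so they are equal.
Thus $(1+e)\#(b+f)$ is a left inverse of $a$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and \ref{thmB}]
Theorem~\ref{thmA} is the case of Theorem~\ref{thmB} with one block, $p_1=0$ and $q_1=s$.
Let $a$ be the matrix of cosymbols of $A$.
Trivialize the graded vector bundle $\mathfrak tM$ and the bundles $E_j$ and $F_i$ locally.
By Lemmas~\ref{L:Fourier} and \ref{L:R} and Theorem~\ref{T:inverse}, $a$ has a left inverse near every point of $M$.
Functions on $M$ commute with fiberwise convolution, so a partition of unity combines the local left inverses into a global one, $b$.

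By (P2) we may assume that $A$ is properly supported.
Choose a properly supported $B_0$ whose matrix of cosymbols is $b$, and put $R:=\id-B_0A$.
By (P1) and (P2), the $(j,l)$ entry of $R^N$ has order $p_j-p_l-N$.
By (P3) there is a properly supported asymptotic sum $T$ of $\sum_{N\geq0}R^N$.
Put $B:=TB_0$.
The $(j,l)$ entry of $BA-\id=T(\id-R)-\id$ has order $p_j-p_l-N$ for every $N$, so it is smoothing.
\end{proof}

\begin{remark}
Theorem~\ref{T:inverse} requires the hypothesis at one point only.
Thus it contains both the pointwise inversion theorem \cite[Theorem~6.2]{CGGP} and the smooth extension of inverses to nearby points, which are separate steps in \cite{Po,DH}.
\end{remark}

\section{Graded Rockland sequences}\label{S:BGG}

In this section we prove Theorem~\ref{thmC}.
No new idea is needed here.
We combine Rumin's argument with Cartan's formula \cite[Theorem~5.2]{Ru} and the homotopy operator of Calderbank and Diemer \cite{CD}, see also \cite{Ru}.

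\subsection{Linear connections}

Identify filtered bundles with their associated graded bundles by means of splittings.
A differential operator has \emph{graded order zero} if its component from degree $p$ to degree $q$ has Heisenberg order at most $q-p$.
Its graded symbol at $x$ is the matrix of the corresponding principal symbols, with entries in the enveloping algebra of $\goe:=\mathfrak t_xM$.
This symbol is multiplicative and does not depend on the splittings.
A sequence of such operators is \emph{graded Rockland} if its symbol sequence is exact on the smooth vectors of every non-trivial irreducible unitary representation $\pi$ of every $\mathcal T_xM$.
(The definition in \cite{DH} only asks for each image to be dense in the next kernel.)
We fix $x$ and $\pi$, and denote graded symbols evaluated in $\pi$ by bold letters.

Let $E$ be a bundle with a finite decreasing filtration by subbundles $E^q$.
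The hypotheses on $\nabla$ in Theorem~\ref{thmC} are that $\nabla_X\psi$ is a section of $E^{p+q}$ and $F^\nabla(X,X')\psi$ is a section of $E^{p+p'+q+1}$, for all sections $X$, $X'$, $\psi$ of $T^pM$, $T^{p'}M$, $E^q$.
By the first, $\nabla$ induces a graded linear map $\omega\colon\goe\to\operatorname{End}(\gr E_x)$.
The second says that $\omega$ is a representation.

\begin{lemma}\label{L:deRham}
The de~Rham sequence $(\Omega^*(M;E),d^\nabla)$ is graded Rockland.
\end{lemma}

\begin{proof}
Consider the formula
\begin{multline*}
(d^\nabla\psi)(X_0,\dotsc,X_k)=\sum_i(-1)^i\nabla_{X_i}\bigl(\psi(\dotsc,\hat X_i,\dotsc)\bigr)\\
+\sum_{i<j}(-1)^{i+j}\psi([X_i,X_j],\dotsc,\hat X_i,\dotsc,\hat X_j,\dotsc)
\end{multline*}
in homogeneous local frames of $TM$ and $E$.
Replace $\nabla_X$ by $X+\omega(X)$, and the bracket of vector fields by that of $\mathfrak tM$.
This changes $d^\nabla$ by a bundle map which strictly raises the degree, and such a map has zero graded symbol.
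Hence $d^\nabla$ has graded order zero, and its symbol $\mathbf d$ is the Chevalley--Eilenberg differential of the $\goe$-module $\cH_\infty\otimes\gr E_x$.

Choose a homogeneous $X\in\goe$ of largest weight such that $\pi(X)\neq0$.
Then $\pi([X,\goe])=0$, so $\pi(X)$ is a scalar $c\neq0$ by Schur's lemma.
Cartan's formula reads
$$
\mathbf d\,\iota_X+\iota_X\mathbf d=c+\ad^*(X)+\omega(X).
$$
The operator $\ad^*(X)+\omega(X)$ strictly lowers the degree on $\Lambda^*\goe^*\otimes\gr E_x$, so it is nilpotent.
Thus an invertible chain map is null homotopic, and the complex is exact.
\end{proof}

\subsection{BGG sequences}

Let $\partial$ be the degree preserving part of $d^\nabla$, which is a bundle map.
A \emph{codifferential of Kostant type} is a sequence of bundle maps $\partial^*\colon\Lambda^kT^*M\otimes E\to\Lambda^{k-1}T^*M\otimes E$ with three properties: $\partial^*\partial^*=0$; for suitable splittings, which we use from now on, $\partial^*$ preserves the degree; and $\partial^*$ vanishes on the generalized kernel of $\Box:=\partial\partial^*+\partial^*\partial$.
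We assume that $\partial^*$ has locally constant rank.
Let $\varpi\colon\ker\partial^*\to H:=\ker\partial^*/\img\partial^*$ be the projection.

Since $\partial^*$ commutes with $\Box$ and vanishes on its generalized kernel, $\Box$ is invertible on $\img\partial^*$, where it equals $\partial^*\partial$.
As $d^\nabla-\partial$ strictly raises the degree, a finite Neumann series inverts $\partial^*d^\nabla$ on sections of $\img\partial^*$.
We obtain a differential operator of graded order zero,
$$
Q:=(\partial^*d^\nabla)^{-1}\partial^*,\qquad\text{which satisfies}\qquad\partial^*d^\nabla Q=\partial^*.
$$
The operator $\id-Qd^\nabla$ annihilates sections of $\img\partial^*$.
On sections of $\ker\partial^*$ it therefore factors as $L\varpi$, where $L$ has graded order zero, and
$$
\partial^*L=0,\qquad\varpi L=\id,\qquad\partial^*d^\nabla L=0.
$$
These identities determine $L$, because $\partial^*d^\nabla$ is injective on sections of $\img\partial^*$.
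So $L$ is the splitting operator of \cite{DH}, and the \emph{BGG sequence} consists of the operators $D:=\varpi d^\nabla L$ on sections of $H$.

\begin{proof}[Proof of Theorem~\ref{thmC}]
The first assertion is Lemma~\ref{L:deRham}.
In the exact complex of that lemma, consider the subcomplex $Z:=\ker\partial^*\cap\ker(\partial^*\mathbf d)$.
The identities above pass to symbols.
They show that $\mathbf L$ takes values in $Z$, that $\varpi\mathbf L=\id$, and that $\mathbf L\varpi=\id-\mathbf Q\mathbf d$ is the identity on $Z$.
So $\varpi$ identifies $(Z,\mathbf d)$ with the symbol sequence $(\cH_\infty\otimes H_x,\mathbf D)$.
If $v\in Z$ and $\mathbf dv=0$, write $v=\mathbf dw$ and put $w':=w-\mathbf d\mathbf Qw$.
Then $\mathbf dw'=v$ and $\partial^*w'=0$, whence $w'\in Z$.
Thus $Z$ is exact, and the BGG sequence is graded Rockland.

Finally, let $E$ be a tractor bundle of a regular parabolic geometry.
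The hypotheses are then standard facts, see \cite[Sections~3.1, 3.3 and 5.1]{CS}.
The tractor connection preserves the filtration, and regularity puts its curvature in filtration degree one.
Kostant's codifferential has constant rank and square zero, and it preserves the degree for the splittings given by a Weyl structure.
It is adjoint to $\partial$ for a positive definite inner product on each fiber, so it vanishes on the generalized kernel of $\Box$.
The operators $D$ are then the torsion free version \cite{CD} of the BGG operators of \v Cap, Slov\'ak and Sou\v cek \cite{CSS}.
\end{proof}

\end{document}
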